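\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\CI}{\mathrm{CI}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\title{\bf Patterns of Quantum Causal Influence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local perturbation can fail to influence each of several later regions and still influence their union. Cotler, Han, Qi and Yang exhibited this nonlocality in examples, and characterized vanishing influence for one target and one probe at a time. We determine every pattern of influence that a source can have on a complete time slice. Join two regions by an edge if together they cover the slice. A family of regions closed under taking subsets is the uninfluenced family of some pure tensor network if and only if its graph is bipartite. The two colors play the role of the two directions of time at the source. If the source is not maximally mixed, the graph can have no edges, while mixed initial states allow every family. We also bound the influence from below by the spectrum of the graph. The bound does not decay with any Hilbert space dimension, and its linear dependence on the spectral gap is optimal. In particular, a perturbation can be hidden from all regions of $k$ out of $n$ sites exactly when $k\le n/2$. For larger $k$ the average influence is at least $(2k-n)/(17n)$, whatever the dynamics. The bipartite criterion extends to overlapping source regions and to the multipartite masking of real quantum states.
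\end{abstract}

\tableofcontents

\section{Introduction}

In a deterministic classical system, causal influence is settled site by site. If a perturbation changes nothing at any one site of a later time slice, then it changes nothing on that slice. In a quantum system this is false, even when the global state is pure. The record of a perturbation can sit in the correlations between regions, so a description of its future must list the \emph{sets} of sites that can detect it.

As an example, let a spin $x$ be half of an EPR pair. Apply a unitary to $x$, give $x$ to one laboratory, and give its partner to a second. Each laboratory holds a maximally mixed spin, so neither is influenced. Together they can detect the unitary. One might expect that a more elaborate encoding could share the system among three laboratories so that no two of them are influenced. We will see that no pure state and no dynamics can do this. Similarly, on a ring of five sites, any four of the five three-site intervals can escape influence, but not all five.

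The quantum causal influence (QCI) of Cotler, Han, Qi and Yang \cite{CHQY} makes such questions precise for general tensor networks. Those authors found nonlocal influence in erasure codes, scrambling and teleportation. Their structure theorem says that if $x$ does not influence $y$, then for a fixed probe at $y$ the correlation function of an insertion $X$ at $x$ is
\begin{equation}\label{eq:old}
\alpha\,\tr(O_1XX^\dagger)+\beta\,\tr(O_2X^\dagger X).
\end{equation}
The two terms describe networks with a maximally mixed past and a maximally mixed future. The coefficients are complex, and they and the operators $O_1,O_2$ may depend on the probe. Later work gave a criterion for vanishing influence between a qubit and a neighboring site \cite{Yates}, a measurable version of the QCI for monitored dynamics \cite{Wang}, and a translation into causal models \cite{Ferradini}. To our knowledge, it has not been determined which combinations of regions can be uninfluenced at the same time.

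We answer this question for all the regions of a complete time slice. The answer is a coloring rule. Think of an uninfluenced region as choosing one of the two terms in \eqref{eq:old}. Two such regions that together cover the slice must make opposite choices. An odd cycle of these pairs is therefore impossible, and this is the only obstruction. The choice need not be classical, since a network can superpose the two possibilities, but we prove that superposition does not remove the obstruction.

Several earlier ideas are close to ours.
\begin{itemize}
\item Quantum secret sharing is possible exactly when no two authorized sets are disjoint \cite{CGL,Gottesman,Smith}. This corresponds to our graphs without edges. Chien, Mukherjee and Zhandry \cite{CMZ} find a bipartiteness condition for sharing \emph{two copies} of a state. Their scheme uses one code for each color, as our construction does.
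\item Khanian et al.\ \cite{ESS} show that odd cycles obstruct entanglement sharing with an unknown partner, by passing a transpose around the cycle; see also \cite{BMM}. We use the same reversal of operator order. In their setting, each authorized pair is assumed to recover an EPR pair with fixed decoders. Here we assume only that influence is absent, or small.
\item Arbitrary states cannot be hidden from both parts of a pure bipartite system \cite{Modi}, but Zhu \cite{Zhu} showed that real states can, and classified the bipartite maskers. The qubit case of our Theorem~\ref{thm:structure} follows from his classification. The masking of gates by encoding their output is studied in \cite{HMC}.
\end{itemize}
Our contribution is the obstruction for arbitrary pure networks, its dimension-free quantitative form, and the classifications that follow.

The paper is arranged as follows.
\begin{itemize}
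\item Section~\ref{sec:setup} defines pure networks, measures of influence and the covering graph.
\item Section~\ref{sec:examples} constructs circuits with prescribed patterns of influence.
\item Section~\ref{sec:general} proves a structure theorem, the spectral lower bound and the classification.
\item Section~\ref{sec:threshold} treats all regions of a given size.
\item Section~\ref{sec:several} treats overlapping source regions.
\item Section~\ref{sec:conclusion} lists open questions.
\item The Appendices show that the spectral bound is optimal up to a constant, and apply it to real quantum states.
\end{itemize}

\section{General Setup}\label{sec:setup}

\subsection{Pure tensor networks}

All Hilbert spaces are finite dimensional. Consider a tensor network whose vertex tensors are pure states. Its uncontracted legs are grouped into $n$ sites $[n]=\{1,\dots,n\}$, which we call the \emph{slice}. A \emph{region} is a subset of $[n]$. Inside the network we mark a source $x$ of dimension $d\ge2$, which may consist of many links. Inserting an operator $X$ at the source produces a vector $T(X)$ on the slice. Our impossibility results use only the following two properties of $T$.

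\medskip\noindent\textbf{Definition (pure network):} \emph{A pure network is a linear map
\[
T:\mathcal{B}(\mathbb{C}^d)\longrightarrow\cH_1\otimes\cdots\otimes\cH_n
\]
such that $\|T(U)\|=1$ for every unitary $U$.}

\medskip\noindent The normalization says that $x$ is a unitary region in the sense of \cite{CHQY}. We write $\psi=T(\one)$, and $\rho_B(U)$ for the reduced state of $T(U)$ on a region $B$.

The main example is a unitary circuit with a pure initial state. Here
\begin{equation}\label{eq:circuit}
T(X)=V(X\otimes\one)\ket{\varphi},
\end{equation}
where $\ket\varphi$ is the global state just before the insertion and $V$ is an isometry. We write $\rho_x$ for the reduced state of $\ket\varphi$ on the source, so that
\begin{equation}\label{eq:gram}
\langle T(X)|T(Y)\rangle=\tr(\rho_xX^\dagger Y).
\end{equation}
The definition also covers holographic states and post-selected networks, whenever the source is a unitary region.

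\subsection{Measures of influence}

The correlation function of \cite{CHQY} for a probe $O$ on $B$ is $M(U:O)=\|O\,T(U)\|^2$. The maximal QCI is
\[
\CI(x:B)=\sup_{U,O}\frac{1}{\|O\|_2^2}\Big|M(U:O)-\int dU'\,M(U':O)\Big|
=\max_U\|\rho_B(U)-\bar\rho_B\|_\infty,
\]
where $\bar\rho_B$ is the Haar average of $\rho_B(U)$. This quantity can be made small without hiding anything. Appending an $N$-level GHZ state shared by all the sites divides it by $N$ for every proper region. For quantitative statements we therefore normalize the probe in operator norm, and define
\begin{equation}
D(B)=\sup_{U,U',\,\|O\|_\infty\le1}|M(U:O)-M(U':O)|
=\max_{U,U'}\tfrac12\|\rho_B(U)-\rho_B(U')\|_1 .
\end{equation}
This is the largest change that the source can make in the probability of an event in $B$. We have
\[
\CI(x:B)\le D(B)\le\dim(\cH_B)\,\CI(x:B),
\]
so the two measures vanish together. Also $D(B)\le D(B')$ when $B\subseteq B'$. The same definitions in terms of $\rho_B(U)$ apply to circuits with mixed initial states.

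\subsection{Patterns and covering graphs}

The \emph{pattern} of a network is its family of uninfluenced regions,
\[
\{B\subseteq[n]:\CI(x:B)=0\}.
\]
A pattern contains $\emptyset$ and is closed under taking subsets. We call any family with these two properties \emph{hereditary}.

\medskip\noindent\textbf{Definition (covering graph):} \emph{The covering graph of a family $\F$ has the members of $\F$ as vertices, with an edge between $B$ and $B'$ when $B\cup B'=[n]$. If $[n]\in\F$, it carries a loop, which counts as an odd cycle. The family is non-covering if its graph has no edges or loops.}

\section{Examples of nonlocal causal influence}\label{sec:examples}

\subsection{A quantum erasure code}

We use the coherent version \cite{Smith} of replicated secret sharing \cite{ISN}. Let $\mathcal A$ be a nonempty non-covering family. Introduce a variable $r_F\in\mathbb{Z}_d$ for each $F\in\mathcal A$, and give a copy of $r_F$ to every site outside $F$. Define
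\begin{equation}\label{eq:code}
E_{\mathcal A}\ket{s}=d^{-(|\mathcal A|-1)/2}\sum_{r:\ \sum_Fr_F=s}\ \bigotimes_{j=1}^n\big|(r_F)_{F\not\ni j}\big\rangle_j ,\qquad s\in\mathbb{Z}_d .
\end{equation}
Every variable is held by some site, so $E_{\mathcal A}$ is an isometry. It can be built from $\ket0$ and $\ket+$ ancillas and controlled additions. It has two properties.
\begin{enumerate}
\item[(i)] If $B$ lies in no member of $\mathcal A$, then $B$ holds every $r_F$ and can read $s$.
\item[(ii)] If $B\subseteq F_0\in\mathcal A$, then $\tr_{B^c}\big(E_{\mathcal A}\ket{s}\bra{s'}E_{\mathcal A}^\dagger\big)=\delta_{ss'}\sigma_B$ for a fixed state $\sigma_B$.
\end{enumerate}
To check (ii), note that $B^c$ lies in no $F\in\mathcal A$, since otherwise $F\cup F_0=[n]$. Thus $B^c$ holds every variable, and tracing it out removes all off-diagonal terms. The region $B$ does not hold $r_{F_0}$, and the remaining variables are uniformly distributed for each $s$.

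\subsection{Encoding both legs of the source}

Let $\ket\Phi=d^{-1/2}\sum_s\ket{s}\ket{s}$. Since $(U\otimes\one)\ket\Phi=(\one\otimes U^T)\ket\Phi$, a region is uninfluenced if \emph{either} leg of this pair is hidden from it.

\begin{proposition}\label{prop:two}
Let $\mathcal A_+$ and $\mathcal A_-$ be nonempty non-covering families, and let
\begin{equation}\label{eq:two}
T(X)=(E_{\mathcal A_+}\otimes E_{\mathcal A_-})(X\otimes\one)\ket\Phi,
\end{equation}
where each site receives its shares of both codes. Then $D(B)=0$ if $B$ lies in a member of $\mathcal A_+\cup\mathcal A_-$, and $D(B)=1$ otherwise.
\end{proposition}

\begin{proof}
Suppose $B$ lies in a member of $\mathcal A_+$. By (ii), its state depends only on the reduced state of the second leg, which is $\one/d$ for every $U$. The case of $\mathcal A_-$ follows by moving $U$ to the second leg.

Any other region can read both encoded values $s_+$ and $s_-$, by (i). The difference $s_+-s_-$ is $0$ when $U=\one$, and is $1$ when $U$ is the shift $\ket s\mapsto\ket{s+1}$.
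\end{proof}

We can also superpose such circuits. Given circuits $T_\omega$ of the form \eqref{eq:two} and probabilities $p_\omega$, let
\[
T(X)=\sum_\omega\sqrt{p_\omega}\;T_\omega(X)\otimes\ket\omega^{\otimes n},
\]
with one copy of the label at each site. This is again of the form \eqref{eq:circuit}. For $B\ne[n]$, tracing out a copy of the label makes $\rho_B(U)$ a mixture over $\omega$. Hence
\begin{equation}\label{eq:mix}
D(B)\le\sum_\omega p_\omega D_\omega(B).
\end{equation}

\subsection{Other initial states}

\begin{proposition}\label{prop:other}
Let $\F$ be hereditary.
\begin{enumerate}
\item[(a)] If $\F$ is non-covering and $\rho_x\ne\one/d$, then $\F$ is the pattern of a circuit \eqref{eq:circuit} with source state $\rho_x$.
\item[(b)] In all cases, $\F$ is the pattern of a unitary circuit with a mixed initial state.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Purify $\rho_x$ and give the purifying system to site $1$. After the insertion, encode the source with $E_\F$, using the eigenbasis of $\rho_x$. Members of $\F$ are uninfluenced by (ii). Every other region can read $s$. Its distribution is not uniform, so the shift changes it.

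(b) Choose the variables $(r_F)_{F\in\F}$ uniformly at random, and give $r_F$ to every site outside $F$. Prepare the source in the basis state $s=\sum_Fr_F$. After the insertion, apply $\ket s\mapsto\ket s^{\otimes n}$.

If $B\in\F$, then $B$ does not hold $r_B$. The source and the variables held by $B$ start in a state $\one/d\otimes\sigma_B$, which no $U$ changes. If $B\notin\F$, it holds every $r_F$ and a copy of the new value of $s$, so it detects the shift.
\end{proof}

\section{General results}\label{sec:general}

We now show that these examples exhaust the possible patterns.

\subsection{Structure theorem}

If two uninfluenced regions $B$ and $B'$ cover the slice, then $B^c\subseteq B'$ is also uninfluenced. So the basic question is:

\medskip\noindent\emph{What does a pure network look like if its source influences neither a region nor its complement?}

\begin{theorem}[Structure theorem]\label{thm:structure}
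Let $C=B^c$. We have $\CI(x:B)=\CI(x:C)=0$ if and only if
\begin{equation}\label{eq:structure}
T(X)=(J_C\otimes J_B)\Big[\sqrt p\,(X\otimes\one)\ket\Phi\ket{\eta_+}+\sqrt{1-p}\,(\one\otimes X)\ket\Phi\ket{\eta_-}\Big]
\end{equation}
for all $X$. Here $p\in[0,1]$, the $\eta_\pm\in\cK_\pm\otimes\cK_\pm$ are unit vectors, and $J_C,J_B$ are isometries from $\mathbb{C}^d\otimes(\cK_+\oplus\cK_-)$ into $\cH_C,\cH_B$. A branch of weight zero is omitted.
\end{theorem}

In the first branch, $C$ receives the outgoing leg of the source and $B$ receives the partner of its incoming leg. In the second branch the roles are exchanged. Such a superposition of two orientations resembles the quantum time flip of \cite{CL}. For every probe $O$ on $C$, Eqn.~\eqref{eq:structure} gives
\begin{equation}\label{eq:new}
\|O\,T(X)\|^2=\frac pd\tr(O_+XX^\dagger)+\frac{1-p}{d}\tr(O_-X^\dagger X),
\end{equation}
where $O_\pm\ge0$ depend linearly on $O^\dagger O$ and equal $\one$ when $O=\one$. Thus, once the complement is also uninfluenced, the coefficients in \eqref{eq:old} become probabilities that do not depend on the probe.

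\begin{proof}
If \eqref{eq:structure} holds, each side has an orthogonal record of the branch. Within each branch its state is independent of $U$.

Conversely, suppose both marginals are independent of $U$. Unitaries span all operators, so every $T(X)$ lies in $\supp\rho_C\otimes\supp\rho_B$. In Schmidt bases for $\psi$, write
\[
T(X)=\sum_{j,k}\Psi(X)_{jk}\ket j_C\ket k_B,\qquad \Psi(\one)=\Lambda>0 .
\]
The hypothesis says that $\Psi(U)^\dagger\Psi(U)=\Psi(U)\Psi(U)^\dagger=\Lambda^2$. Set $\pi(X)=\Psi(X)\Lambda^{-1}$. This is an operator on $\supp\rho_C$, linear in $X$, with $T(X)=\pi(X)\psi$. Each $\pi(U)$ is unitary and commutes with $\Lambda^2$, hence with $\Lambda$.

For Hermitian $h$, expand $\pi(e^{ith})^\dagger\pi(e^{ith})=\one$ in $t$. The first order gives $\pi(h)^\dagger=\pi(h)$, and the second gives $\pi(h)^2=\pi(h^2)$. So $\pi$ is a unital Jordan $*$-homomorphism. Such a map on a full matrix algebra is the direct sum of a $*$-homomorphism and a $*$-antihomomorphism \cite{JR,Kadison}. After a unitary change of basis on $C$, and the conjugate change on $B$,
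\begin{equation}\label{eq:pi}
\pi(X)=(X\otimes\one_{\cK_+})\oplus(X^T\otimes\one_{\cK_-}).
\end{equation}

The off-diagonal block $L$ of $\Lambda$ satisfies $(X\otimes\one)L=L(X^T\otimes\one)$ for all $X$. Applying this to $XY$, and then to $Y$ and $X$ in turn, gives $([X,Y]\otimes\one)L=0$. Commutators span the traceless matrices, and these include a unitary, so $L=0$. The diagonal blocks of $\Lambda$ have the form $\one\otimes\Lambda_\pm$. Therefore
\[
\Psi(X)=(X\otimes\Lambda_+)\oplus(X^T\otimes\Lambda_-),
\]
which is \eqref{eq:structure} with $p=d\,\|\Lambda_+\|_2^2$.
\end{proof}

\subsection{A lower bound from the covering graph}

Now we drop the assumption that any influence vanishes. Let $\mu$ be a probability distribution on pairs of regions $(B,B')$ with $B\cup B'=[n]$, symmetric under exchange of the two. Define
\begin{equation}\label{eq:lambda}
\lambda(\mu)=\min_f\frac{\E_\mu\,(f(B)+f(B'))^2}{2\,\E_\mu f(B)^2},
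\end{equation}
where $f$ ranges over real functions for which the denominator is nonzero. This is the gap between $-1$ and the smallest eigenvalue of the random walk with edge weights $\mu$. For the uniform distribution on a cycle of odd length $L$, it equals $1-\cos(\pi/L)$.

\begin{theorem}[Bound on causal influence by the covering graph]\label{thm:bound}
For every pure network and every such $\mu$, with $\lambda=\lambda(\mu)$,
\begin{equation}\label{eq:bound}
\E_\mu\,D(B)\ \ge\ \kappa_d\,\frac{\lambda}{4+7\lambda}.
\end{equation}
Here $\kappa_d=1$ for even $d$, and $\kappa_d=1-1/d\ge2/3$ for odd $d$.
\end{theorem}

The dimensions of the sites do not appear. Appendix~\ref{app:tight} shows that the linear dependence on $\lambda$ cannot be improved.

The idea is to attach to each region a nearly unit vector that records its orientation, and to show that adjacent regions have nearly opposite vectors. This is in the spirit of vector bounds for the odd-cycle game \cite{CHTW} and of robust self-testing \cite{MYS}. We first show that an insertion can be imitated on the complement of a weakly influenced region. By a \emph{symmetry} we mean a Hermitian unitary.

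\begin{lemma}\label{lem:transfer}
Let $C=B^c$.
\begin{enumerate}
\item[(a)] If $U_1$, $U_2$ and $(U_1\pm U_2)/\sqrt2$ are unitary, then every operator $N$ on $C$ with $\|N\|_\infty\le1$ satisfies
\[
\big|\bra{T(U_1)}N\ket{T(U_2)}+\bra{T(U_2)}N\ket{T(U_1)}\big|\le2D(C).
\]
\item[(b)] For every symmetry $S$ at the source, there is a unitary $W$ on $C$ with
\begin{equation}\label{eq:transfer}
\|W\psi-T(S)\|^2\le2D(B),\qquad\|W\,T(S)-\psi\|^2\le2D(B)+4D(C).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By linearity of $T$, the expression in (a) is the difference between the expectation values of $N$ in the two states $T\big((U_1\pm U_2)/\sqrt2\big)$. Their marginals on $C$ differ by at most $2D(C)$ in trace norm.

For (b), Uhlmann's theorem \cite{Uhlmann} and the Fuchs--van de Graaf inequality \cite{FvdG} give a unitary $W$ on $C$ with
\[
\bra{T(S)}W\ket\psi=\big\|\rho_B(S)^{1/2}\rho_B(\one)^{1/2}\big\|_1\ge1-D(B).
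\]
This proves the first bound. Part (a) with $U_1=\one$, $U_2=iS$ and $N=W$ gives
\[
\big|\bra\psi W\ket{T(S)}-\bra{T(S)}W\ket\psi\big|\le2D(C).
\]
So $\mathrm{Re}\bra\psi W\ket{T(S)}\ge1-D(B)-2D(C)$, which proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
First let $d$ be even. Choose anticommuting symmetries $S_1,S_2$ at the source, and write $t_a=T(S_a)$. For each region $B$, let $W_a^B$ be the unitary on $B^c$ that Lemma~\ref{lem:transfer} assigns to $S_a$. Define
\begin{equation}
v_B=\tfrac12\big(W_1^Bt_2-W_2^Bt_1\big).
\end{equation}

\emph{The vectors are long.} Fix $B$, let $C=B^c$, and drop the superscripts. By the second bound in \eqref{eq:transfer}, both $W_1t_1$ and $W_2t_2$ are close to $\psi$, and
\[
\|W_1t_1-W_2t_2\|^2\le8D(B)+16D(C).
\]
With $N=W_1^\dagger W_2$, this says that
\[
\mathrm{Re}\bra{t_1}N\ket{t_2}\ge1-4D(B)-8D(C).
\]
The operators $(S_1\pm S_2)/\sqrt2$ are unitary, so Lemma~\ref{lem:transfer}(a) gives
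\[
\mathrm{Re}\bra{t_2}N\ket{t_1}\le-1+4D(B)+10D(C).
\]
Therefore
\begin{equation}\label{eq:long}
\|v_B\|^2=\tfrac12\big(1-\mathrm{Re}\bra{t_2}N\ket{t_1}\big)\ge1-2D(B)-5D(B^c).
\end{equation}

\emph{Adjacent vectors are nearly opposite.} If $B\cup B'=[n]$, then $W_1^B$ and $W_2^{B'}$ act on disjoint sets of sites and commute. Hence
\[
W_1^Bt_2-W_2^{B'}t_1=W_1^B\big(t_2-W_2^{B'}\psi\big)+W_2^{B'}\big(W_1^B\psi-t_1\big).
\]
By \eqref{eq:transfer}, this has norm at most $\sqrt{2D(B)}+\sqrt{2D(B')}$. The same holds with $B$ and $B'$ exchanged. The average of these two vectors is $v_B+v_{B'}$, so
\begin{equation}\label{eq:opposite}
\|v_B+v_{B'}\|^2\le4D(B)+4D(B').
\end{equation}

\emph{Averaging.} Let $\bar D=\E_\mu D(B)$. Since $B^c\subseteq B'$, we have $\E_\mu D(B^c)\le\bar D$. Apply \eqref{eq:lambda} to the real and imaginary parts of each coordinate of $v_B$, and sum. With \eqref{eq:long} and \eqref{eq:opposite} we get
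\[
8\bar D\ \ge\ \E_\mu\|v_B+v_{B'}\|^2\ \ge\ 2\lambda\,\E_\mu\|v_B\|^2\ \ge\ 2\lambda(1-7\bar D).
\]
This is \eqref{eq:bound} for even $d$.

\emph{Odd dimensions.} Averaging $\|T(U)\|^2=1$ over diagonal unitaries gives $\sum_j\|T(\ket j\bra j)\|^2=1$. Order the basis so that the last term is at most $1/d$. Let $q=1-\|T(0\oplus1)\|^2\ge1-1/d$. For $Y$ acting on the first $d-1$ basis vectors, put $T'(Y)=q^{-1/2}T(Y\oplus0)$. For unitary $U$, averaging over a phase gives
\[
\int_0^{2\pi}\frac{d\theta}{2\pi}\,\rho_B(U\oplus e^{i\theta})=q\,\rho'_B(U)+\tr_{B^c}\ket{T(0\oplus1)}\bra{T(0\oplus1)}.
\]
The trace of this identity shows that $T'$ is a pure network. The last term does not depend on $U$, so $qD'(B)\le D(B)$. Now apply the even case to $T'$.
\end{proof}

\subsection{Classification of patterns}

\begin{theorem}[Classification theorem]\label{thm:main}
Fix $d\ge2$, and let $\F$ be a hereditary family of regions.
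\begin{enumerate}
\item[(a)] $\F$ is the pattern of a pure network if and only if its covering graph is bipartite. In that case, it is the pattern of a stabilizer circuit with $D(B)=1$ for every $B\notin\F$.
\item[(b)] Fix $\rho_x\ne\one/d$. Then $\F$ is the pattern of a unitary circuit with a pure initial state and source state $\rho_x$ if and only if its covering graph has no edges.
\item[(c)] $\F$ is always the pattern of a unitary circuit with a mixed initial state.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If the graph contains an odd cycle, take $\mu$ uniform on its edges. Then $\lambda>0$, and by Theorem~\ref{thm:bound} some region on the cycle is influenced. If the graph is bipartite, add $\emptyset$ to both color classes and apply Proposition~\ref{prop:two}.

(b) An edge implies that some region and its complement are both uninfluenced. Eqn.~\eqref{eq:new} with $O=\one$ then gives $\|T(X)\|^2=\tr(X^\dagger X)/d$ for all $X$. By \eqref{eq:gram}, $\rho_x=\one/d$. The converse is Proposition~\ref{prop:other}(a).

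(c) This is Proposition~\ref{prop:other}(b).
\end{proof}

The two claims in the Introduction follow. The three two-site regions of a three-site slice form a triangle. The three-site intervals of a five-site ring form a pentagon, and removing one of them leaves a path.

Part (b) is also stable, which covers sources whose entropy is high but not maximal.

\begin{proposition}\label{prop:temp}
For a circuit \eqref{eq:circuit} and any region $B$,
\[
\max\{D(B),D(B^c)\}\ \ge\ \tfrac1{60}\,\|\rho_x-\one/d\|_1^2 .
\]
\end{proposition}

\begin{proof}
Call the left side $\epsilon$, and let $S,S'$ be any symmetries. Lemma~\ref{lem:transfer} gives a unitary $W$ on $B^c$ with
\[
\|W\psi-T(S)\|\le\sqrt{2\epsilon},\qquad\|W^\dagger\psi-T(S)\|\le\sqrt{6\epsilon}.
\]
It likewise gives a unitary $W'$ on $B$ for $S'$. These act on disjoint regions, so $\langle W\psi|W'\psi\rangle=\langle W'^\dagger\psi|W^\dagger\psi\rangle$. By \eqref{eq:gram},
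\[
\big|\tr\rho_x[S,S']\big|\le(2\sqrt2+2\sqrt6)\sqrt\epsilon\le\sqrt{60\epsilon}.
\]
Let $p_1\ge\dots\ge p_d$ be the eigenvalues of $\rho_x$, and let $\tilde p$ be a median. Pair eigenvector $j$ with eigenvector $d+1-j$. Let $S$ and $S'$ act as $\sigma^x$ and $\sigma^y$ on each pair, and as $1$ on any unpaired vector. Then
\[
\big|\tr\rho_x[S,S']\big|=2\sum_j|p_j-\tilde p|\ge\sum_j|p_j-1/d|,
\]
where the last step uses $d\,|\tilde p-1/d|\le\sum_j|p_j-\tilde p|$.
\end{proof}

\section{Influence on regions of a given size}\label{sec:threshold}

It was argued in \cite{CHQY} that after scrambling, a perturbation influences regions larger than half of the system. A quantitative version holds on average for every pure network, with no assumption of chaos.

\begin{corollary}\label{cor:threshold}
Fix $d\ge2$.
\begin{enumerate}
\item[(a)] If $k\le n/2$, there is a circuit with a pure initial state whose uninfluenced regions are exactly those with at most $k$ sites.
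\item[(b)] If $n/2<k<n$, then in every pure network a uniformly random $k$-site region satisfies
\[
\E\,D(B)\ \ge\ \kappa_d\,\frac{2k-n}{18k-7n}\ \ge\ \frac{2k-n}{17n}.
\]
\item[(c)] If $n/2<k<n$, there is a circuit with a pure initial state such that $D(B)\le(2k-n+1)/\sqrt n$ for every region with at most $k$ sites.
\end{enumerate}
\end{corollary}

By Theorem~\ref{thm:main}(b), the case $k=n/2$ requires a maximally mixed source. It lies beyond the no-cloning limit $k<n/2$ for erasure codes.

\begin{proof}
(a) The covering graph has no edges if $k<n/2$. If $k=n/2$, its edges form a matching between complementary regions. In both cases Theorem~\ref{thm:main}(a) applies.

(b) Take $\mu$ uniform on covering pairs of $k$-site regions. Passing to complements gives the Kneser graph of disjoint $(n-k)$-subsets. This graph has degree $\binom{k}{n-k}$ and least eigenvalue $-\binom{k-1}{n-k-1}$ \cite{Lovasz}. So
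\[
\lambda=1-\frac{n-k}{k}=\frac{2k-n}{k},
\]
and we apply Theorem~\ref{thm:bound}. The last inequality uses $\kappa_d\ge2/3$ and $18k-7n\le11n$.

(c) We use two majority families, as in \cite{FF}. Choose $Y\subseteq[n]$ uniformly at random. Let $\mathcal A_+$ consist of $\emptyset$ and the regions containing fewer than half of the sites of $Y$. Define $\mathcal A_-$ in the same way from $Y^c$. Both families are non-covering.

Fix a $k$-site region $B$, and put $Z=|B\cap Y|+|B^c\setminus Y|$. Then $Z$ is binomial with parameters $n$ and $1/2$, and
\[
|B\cap Y|-\tfrac12|Y|=\tfrac12(Z-n+k),\qquad|B\cap Y^c|-\tfrac12|Y^c|=\tfrac12(k-Z).
\]
So $B$ is outside both families only if $n-k\le Z\le k$. Each of these $2k-n+1$ values has probability at most $1/\sqrt n$. Proposition~\ref{prop:two} and Eqn.~\eqref{eq:mix} give the bound, and smaller regions follow by monotonicity.
\end{proof}

\section{Several sources}\label{sec:several}

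Now suppose that the source is made of several sites, each of dimension at least two. For a nonempty set $A$ of source sites, $\CI(A:B)$ refers to arbitrary joint unitaries on $A$, with the identity inserted at the other source sites. Say that two pairs $(A,B)$ and $(A',B')$ \emph{conflict} if
\[
A\cap A'\ne\emptyset\qquad\text{and}\qquad B\cup B'=[n].
\]
A pair that conflicts with itself counts as a loop.

\begin{theorem}\label{thm:several}
Given a list of pairs $(A,B)$, there is a pure network with $\CI(A:B)=0$ for every pair on the list if and only if the conflict graph of the list is bipartite.
\end{theorem}

This is stronger than applying Theorem~\ref{thm:main} to each source separately. The sites of a joint source must agree on their orientation, so an obstruction can run through a chain of overlapping sources. The agreement comes from the following lemma.

\begin{lemma}\label{lem:join}
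Let $a\ne a'$ be source sites and let $C=B^c$. If $\CI(\{a,a'\}:B)=0$ and $\CI(a:C)=\CI(a':C)=0$, then $\CI(\{a,a'\}:C)=0$.
\end{lemma}

\begin{proof}
Define $\pi(X)=\Psi(X)\Lambda^{-1}$ as in the proof of Theorem~\ref{thm:structure}, for $X$ acting on both sites. Since only $\rho_B$ is known to be fixed, $\pi(X)$ is now a map from $\supp\rho_C$ into $\cH_C$. It satisfies $T(X)=\pi(X)\psi$, and $\pi(U)$ is an isometry for unitary $U$. If $X$ acts on just one of the two sites, that proof shows that $\pi(X)$ preserves $\supp\rho_C$ and commutes with $\rho_C$. It also shows that $\pi$ takes projections on one site to projections.

Let $P$ be a projection on $a$, and $V$ a unitary on $a'$. The operator $VP+e^{i\theta}P^\perp$ is unitary. Averaging the isometry condition over $\theta$ gives
\[
\pi(VP)^\dagger\pi(VP)=\one-\pi(P^\perp)=\pi(P).
\]
Hence $\pi(VP)\pi(P)=\pi(VP)$. Exchanging $P$ and $P^\perp$ gives $\pi(VP^\perp)\pi(P)=0$. Adding the two identities, we find $\pi(V)\pi(P)=\pi(VP)$.

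The products $VP$ span all operators on the two sites. So every $\pi(X)$ preserves $\supp\rho_C$ and commutes with $\rho_C$. Thus $\pi(U)$ is unitary on this support, and $\rho_C(U)=\pi(U)\rho_C\pi(U)^\dagger=\rho_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
Suppose the list is properly colored by $\pm$. For each source site $a$, let $\mathcal A_\pm^a$ consist of $\emptyset$ and the regions $B$ for which some pair $(A,B)$ of color $\pm$ has $a\in A$. These families are non-covering. Take the tensor product over $a$ of the circuits \eqref{eq:two}. For a pair of color $+$, the first legs of all the sites in $A$ are hidden from $B$, so no joint unitary on $A$ affects $B$. For color $-$, move the joint unitary to the second legs.

Conversely, suppose that uninfluenced pairs $(A_i,B_i)$, $i\in\mathbb{Z}_L$, form an odd cycle. Choose $a_i\in A_i\cap A_{i+1}$, and put $C_i=B_i^c$. Since $C_i\subseteq B_{i-1}\cap B_{i+1}$, neither $a_{i-1}$ nor $a_i$ influences $C_i$. The source $\{a_{i-1},a_i\}$ does not influence $B_i$. It does not influence $C_i$ either, by Lemma~\ref{lem:join} when the two sites are distinct.

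Let $\pi_i$ be the map \eqref{eq:pi} for this source and the region $C_i$. Let $\chi_i=\one\oplus(-\one)$ in the same decomposition, and extend both by zero outside $\supp\rho_{C_i}$. Then $\chi_i$ commutes with $\pi_i$, and
\[
\|\chi_i\psi\|=1,\qquad[\pi_i(X),\pi_i(Y)]=\chi_i\,\pi_i([X,Y]).
\]
For $X,Y$ acting on $a_i$, the disjointness of $C_i$ and $C_{i+1}$ gives
\[
\pi_i(X)\pi_i(Y)\psi=\pi_i(X)\pi_{i+1}(Y)\psi=\pi_{i+1}(Y)\pi_{i+1}(X)\psi .
\]
So $\chi_iT(K)=-\chi_{i+1}T(K)$ for every commutator $K$ on $a_i$, and hence for every traceless $K$. Take $K$ to be a traceless unitary. Applying $\pi_i(K)^\dagger$, which commutes with both $\chi_i$ and $\chi_{i+1}$, gives $\chi_i\psi=-\chi_{i+1}\psi$. Going around the odd cycle gives $\chi_1\psi=0$, a contradiction.
\end{proof}

\section{Conclusion and further discussion}\label{sec:conclusion}

We have classified the ways in which one source can influence the regions of a complete slice. In a pure circuit, a source that is not maximally mixed has exactly the patterns of a single erasure code. A maximally mixed source can use two codes, one for each direction of time, and no pure network can do more. Mixed states remove the restriction. The obstruction survives approximation, with constants that do not depend on the size of the Hilbert spaces.

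Two questions remain open. First, Corollary~\ref{cor:threshold} does not determine the best approximate hiding above the threshold. Influence can be made to vanish asymptotically when $k-n/2=o(\sqrt n)$, and it cannot when $k-n/2$ is proportional to $n$. We do not know what happens between these regimes. Likewise, for a single odd cycle of length $L$, our lower bound has order $1/L^2$, while omitting a random vertex and using \eqref{eq:mix} gives $1/L$. It would be interesting to know whether superposed orientations can beat random colorings here, as entanglement does in the odd-cycle game.

Second, Theorem~\ref{thm:several} says which influences can vanish together, but not which others can then be nonzero. Lemma~\ref{lem:join} shows that some further influences are forced to vanish. A classification of the exact patterns for several sources would have to identify all rules of this kind.

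\appendix

\section{Optimality of the spectral bound}\label{app:tight}

\begin{proposition}
Fix $d\ge2$. For every odd $m\ge3$, there are a distribution $\mu$ on covering pairs and a circuit with a pure initial state such that
\[
D(B)\le\frac1m\le10\,\lambda(\mu)
\]
for every region $B$ that occurs in $\mu$.
\end{proposition}

\begin{proof}
Every simple graph is a covering graph. Take one site for each set $\{u,v\}$ of equal or nonadjacent vertices, and let $B_u$ be the set of sites that do not contain $u$. Then $B_u\cup B_v$ is the whole slice exactly when $u$ and $v$ are adjacent.

Let $H$ be the Cayley graph of $\mathbb{Z}_2^m/\langle(1,\dots,1)\rangle$ with generators $e_1,\dots,e_m$. Its characters are labeled by subsets $I\subseteq\{1,\dots,m\}$ of even size, and the walk eigenvalues are $1-2|I|/m$. So its gap is $2/m$. The character that omits only $i$ changes sign along every direction except $i$. Deleting the edges in direction $i$ therefore leaves a bipartite graph.

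Let $G$ be obtained from $H$ by replacing every edge by a path of length three, and let $\mu$ be uniform on the edges of $G$. Choose $i$ uniformly, and delete the interior vertices of the paths in direction $i$. The remaining graph is bipartite, and each vertex is deleted with probability at most $1/m$. Proposition~\ref{prop:two} and Eqn.~\eqref{eq:mix} give $D(B_u)\le1/m$.

It remains to bound $\lambda(\mu)$. For a real function $f$ on $G$, let $Q$ be the average of $(f(a)+f(b))^2$ over the edges $ab$ of $G$. On a path $u,a,b,v$ we have
\[
f(u)+f(v)=(f(u)+f(a))-(f(a)+f(b))+(f(b)+f(v)).
\]
So the average of $(f(u)+f(v))^2$ over the edges of $H$ is at most $9Q$. By the gap of $H$, the average of $f^2$ over the original vertices is at most $9mQ/4$.

Next, $f(a)^2\le2f(u)^2+2(f(u)+f(a))^2$, and edges such as $ua$ make up two thirds of $G$. So the average of $f^2$ over the interior vertices is at most $(9m/2+3)Q$. The original and interior vertices have total weights $1/3$ and $2/3$ under $\mu$. Hence
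\[
\E_\mu f^2\le(15m/4+2)\,Q\le5mQ,
\]
which gives $\lambda(\mu)\ge1/(10m)$.
\end{proof}

\section{Masking real quantum states}\label{app:real}

An isometry $R:\mathbb{C}^m\to\cH_1\otimes\cdots\otimes\cH_n$ \emph{hides real states} from $B$ if the reduced state of $R\ket c$ on $B$ is the same for all real unit vectors $c$. Zhu \cite{Zhu} showed that real states can be hidden from both sites when $n=2$. Our arguments settle the problem for every $n$.

\begin{corollary}
Let $m\ge3$. A hereditary family $\F$ is exactly the family of regions from which some isometry hides real states if and only if its covering graph is bipartite.
\end{corollary}

\begin{proof}
For even $d$, the proof of Theorem~\ref{thm:bound} compares only the vectors
\[
\psi,\qquad t_a,\qquad(\psi\pm it_a)/\sqrt2,\qquad(t_1\pm t_2)/\sqrt2 .
\]
Set $\psi=R\ket{1}$, $t_1=-iR\ket2$ and $t_2=-iR\ket3$. Up to phases, all the listed vectors are then images of real unit vectors. So \eqref{eq:bound} holds with $\kappa_d=1$, where $D(B)$ is now the largest trace distance on $B$ between encoded real states. This excludes odd cycles.

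Conversely, following \cite{Zhu}, choose pairwise anticommuting symmetries $\gamma_1,\dots,\gamma_m$ in a large enough dimension, with $\gamma_1$ diagonal. Let $T$ be the circuit \eqref{eq:two} for $\F$, and put $R\ket j=T(\gamma_j)$. This is an isometry by \eqref{eq:gram}. For a real unit vector $c$, the operator $\sum_jc_j\gamma_j$ is unitary, so real states are hidden from every member of $\F$.

Any other region can read $s_+-s_-$. This is zero for $\gamma_1$. It is nonzero for $\gamma_2$, whose diagonal vanishes because it anticommutes with $\gamma_1$.
\end{proof}

\end{document}
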